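\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Cout}{C_{\mathrm{out}}}
\newcommand{\Merge}{\textsc{Merge}}

\begin{document}

\title{Left-Deep Join Orderings with Cross Products:\\ A Polynomial-Time Algorithm for Chain Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study left-deep join orderings in which cross products are allowed.
Given $n$ relations with their cardinalities and the selectivities of their join predicates, the task is to order the relations so that the total size of the intermediate results is minimum.
The problem is NP-hard for star queries. Its complexity for chain queries has been open since the work of Scheufele and Moerkotte in 1997.
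We show that chain queries, and also cycle queries, can be optimized with $O(n^4)$ arithmetic operations.
The proof treats each join as a linear function and uses the representation of linear functions by plane vectors due to Kubo, Makino and Sakamoto.
It yields a characterization that holds for all log-submodular size functions: an ordering of two independent groups of relations is optimal if and only if it is a cheapest interleaving of optimal orderings of the two groups.

For an arbitrary query graph with $N$ connected vertex sets, we obtain an optimal ordering with $O(n^3N)$ operations.
It follows that the problem is polynomial on a minor-closed class of query graphs if the class omits some star, and NP-hard otherwise.
We also prove NP-hardness for trees of maximum degree three.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the order in which a database system should join its relations.
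A \emph{query} is a graph $G=(V,E)$ with $n$ vertices.
Each vertex $v$ is a relation with a rational \emph{cardinality} $r_v>0$, and each edge $e$ is a join predicate with a rational \emph{selectivity} $\rho_e\in(0,1]$.
The join of a set $X\subseteq V$ has size
\begin{equation}\label{eq:size}
F(X)=\prod_{v\in X}r_v\prod_{e\in E,\ e\subseteq X}\rho_e .
\end{equation}
A \emph{left-deep plan} is an ordering $\sigma=(v_1,\dots,v_n)$ of $V$.
With $P_i=\{v_1,\dots,v_i\}$, its cost is
\[
\Cout(\sigma)=\sum_{i=2}^{n}F(P_i),
\]
and we seek a plan of minimum cost.
Step $i\ge2$ is a \emph{cross product} if $v_i$ has no neighbor in $P_{i-1}$.
Cross products can pay off even for a \emph{chain query}, that is, when $G$ is a path.
For example, take the path $1,2,3$ with cardinalities $2,1000,2$ and both selectivities equal to $1/10$.
Every plan without a cross product costs $200+40=240$, whereas the plan $(1,3,2)$ costs $4+40=44$.

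Left-deep plans go back to System R \cite{Selinger}.
Dynamic programming finds an optimal one by visiting the connected vertex sets of $G$ if cross products are forbidden, and all $2^n$ vertex sets if they are allowed \cite{OL}.
Without cross products, Ibaraki and Kameda \cite{IK} proved NP-hardness for general graphs under a nested-loop cost, and gave a polynomial-time algorithm for trees based on the sequencing theory of Monma and Sidney \cite{MS79}.
Krishnamurthy, Boral and Zaniolo \cite{KBZ} reduced its running time to $O(n^2)$.
With cross products, Cluet and Moerkotte \cite{CM} showed that minimizing $\Cout$ is NP-hard already for stars.

This leaves the chain queries, which were studied by Scheufele and Moerkotte \cite{SM}.
They proposed two algorithms that combine solutions for subchains according to their ranks.
One is exact, but no polynomial bound on its running time was proved.
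The other runs in $O(n^4)$ time, but its correctness was not proved.
The case of chain queries, left-deep plans and cross products is recorded as open in Moerkotte's table of complexity results for join ordering \cite{Moerkotte}, and we know of no later resolution.
The obstacle is that a plan may alternate between distant parts of the chain.
An ordering that is best for a subchain in isolation might then cease to be best when other relations are inserted into it.

Our tools come from a different ordering problem.
Kawase, Makino and Seimi \cite{KMSeimi} asked in which order given linear functions should be composed to minimize the result.
Kubo, Makino and Sakamoto \cite{KMS} characterized the optimal orders of increasing linear functions by assigning to $ax+b$ the vector $(b,1-a)$.
A composite is then a positive combination of the vectors of its factors, and the effect of exchanging two adjacent intervals is read off from their polar angles.
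A join also acts as a linear function, but the function depends on which relations have been joined before it.
Their characterization therefore does not apply directly.
We show that the geometry behind it can still be used, because the sizes \eqref{eq:size} are log-submodular.

\subsection*{Main results of this paper}

We prove that chain queries can be optimized in polynomial time, by showing that the obstacle described above never occurs.
The statement needs three notions: step costs, systems and independence.

A family of \emph{step costs} consists of functions $\varphi_v:\mathbb{R}_{>0}^2\to\mathbb{R}_{>0}$, $v\in V$, where $\varphi_v(s,t)$ is the price of joining $v$ when this changes the size from $s$ to $t$.
We require the following.
\begin{description}
\item[{\rm (C1)}] $\varphi_v(\mu s,\mu t)=\mu\,\varphi_v(s,t)$ for all $\mu>0$.
\item[{\rm (C2)}] Each $\varphi_v$ is nondecreasing in both arguments.
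\item[{\rm (C3)}] All $\varphi_v$ are strictly increasing in $s$, or all are strictly increasing in $t$.
\end{description}
The cost of a plan is then $\sum_{i=2}^n\varphi_{v_i}(F(P_{i-1}),F(P_i))$.
The choice $\varphi_v(s,t)=t$ gives $\Cout$, and $\varphi_v(s,t)=r_vs$ gives the simple nested-loop cost.

A \emph{system} $\Sy$ consists of a finite set $V$, step costs, and a function $F:2^V\to\mathbb{R}_{>0}$ with $F(\emptyset)=1$ that is \emph{log-submodular}:
\begin{equation}\label{eq:sub}
F(X)F(Y)\ \ge\ F(X\cap Y)F(X\cup Y)\qquad(X,Y\subseteq V).
\end{equation}
A \emph{sequence} is a list $w=(v_1,\dots,v_k)$ of distinct elements of $V$, and an \emph{ordering} is a sequence with $k=|V|$.
With $P_0=\emptyset$, we put
\[
C(w)=\sum_{i=1}^{k}\varphi_{v_i}\bigl(F(P_{i-1}),F(P_i)\bigr),
\]
and call an ordering \emph{optimal} if it minimizes $C$.
Unlike the cost of a plan, $C$ includes the first step; Section~\ref{sec:join} accounts for the difference.

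We write $w|_X$ for the subsequence of $w$ formed by the elements of $X$, and $\Sy|X$ for the restriction of $\Sy$ to $X$.
A partition $(V_1,V_2)$ of $V$ is \emph{independent} if $F(X)=F(X\cap V_1)F(X\cap V_2)$ for all $X\subseteq V$.
A \emph{shuffle} of two lists is an interleaving that keeps the order within each list.

\begin{theorem}\label{thm:char}
Let $(V_1,V_2)$ be an independent partition of a system $\Sy$.
An ordering $\sigma$ is optimal if and only if both of the following hold.
\begin{description}
\item[{\rm (i)}] $\sigma|_{V_1}$ is optimal for $\Sy|V_1$, and $\sigma|_{V_2}$ is optimal for $\Sy|V_2$.
\item[{\rm (ii)}] No shuffle of $\sigma|_{V_1}$ and $\sigma|_{V_2}$ is cheaper than $\sigma$.
\end{description}
\end{theorem}

In particular, it is enough to remember one optimal ordering of each part, with ties broken arbitrarily.
This leads to our algorithm.
An \emph{operation} below is an arithmetic operation, a comparison, a memory access or an evaluation of a step cost.
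For $\Cout$, all numbers that occur have polynomial length.

\begin{theorem}\label{thm:alg}
For any step costs, a cheapest left-deep plan with cross products allowed can be computed with
\begin{description}
\item[{\rm (i)}] $O(n^4)$ operations if $G$ is a path or a cycle, and
\item[{\rm (ii)}] $O(n^3N)$ operations for any $G$, where $N$ is the number of nonempty vertex sets that induce connected subgraphs.
\end{description}
\end{theorem}

Part (i) settles the open problem.
Part (ii) says that, on every query graph, allowing cross products slows down the dynamic program over connected sets by only a polynomial factor.
Together with the hardness result of \cite{CM}, it classifies all minor-closed classes.

\begin{corollary}\label{cor:dich}
Let $\mathcal{G}$ be a minor-closed class of graphs.
Minimizing $\Cout$ over all left-deep plans, for query graphs in $\mathcal{G}$, is solvable in polynomial time if some star is not in $\mathcal{G}$, and is NP-hard otherwise.
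\end{corollary}

Theorem~\ref{thm:alg} (ii) also covers all graphs of maximum degree two in polynomial time, since they have $N\le n^2$.
The degree bound cannot be raised.

\begin{theorem}\label{thm:hard}
Minimizing $\Cout$ over all left-deep plans is NP-hard for trees of maximum degree three, even if $F(X)$ is an integer for every $X$.
\end{theorem}

Several ingredients of the proofs have predecessors.
For our functions, minus the tangent of the polar angle is the classical \emph{rank} of \cite{MS79,IK}, and Lemma~\ref{lem:merge} is the known rule for parallel chains of jobs \cite{MS79}.
Merging solutions for subchains by rank is the approach of \cite{SM}.
Our contribution is the proof that a single solution per subproblem suffices; we do not analyze their two procedures as such.
Starting with a sequence of best ratio is modeled on Sidney's decomposition \cite{Sidney}.
That decomposition was extended to ratios that depend on the order, for jobs with fixed data \cite{MS87}, and to submodular costs, with ratios that depend only on the set \cite{Pisaruk,FLV}.
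In our problem the data of a job vary and the ratio depends on the order.
Lemma~\ref{lem:exchange} handles both features at once.

\subsection*{Organization}
Section~\ref{sec:notation} translates sequences into linear functions and vectors.
Section~\ref{sec:shuffle} treats shuffles of fixed lists of linear functions.
Theorem~\ref{thm:char} is proved in Section~\ref{sec:systems}.
Section~\ref{sec:join} returns to queries and contains the proofs of Theorem~\ref{thm:alg}, Corollary~\ref{cor:dich} and Theorem~\ref{thm:hard}.

\section{Notation and Basic Properties}\label{sec:notation}

A \emph{letter} is a function $g(x)=ax+b$ with $a,b>0$.
Following \cite{KMS}, we write $\alpha(g)=a$, $\beta(g)=b$ and $\vec g=(b,1-a)$, and denote the polar angle of $\vec g$ by $\theta(g)$.
Since $b>0$, we may take $\theta(g)\in(-\pi/2,\pi/2)$.
The next lemma is from \cite{KMS}.

\begin{lemma}\label{lem:vec}
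Any two letters $g$ and $h$ satisfy
\begin{description}
\item[{\rm (i)}] $\overrightarrow{g\circ h}=\vec g+\alpha(g)\vec h$, and
\item[{\rm (ii)}] $h\circ g-g\circ h=|\vec g|\,|\vec h|\sin(\theta(g)-\theta(h))$.
\end{description}
\end{lemma}
\begin{proof}
The function $g\circ h$ has slope $\alpha(g)\alpha(h)$ and intercept $\beta(g)+\alpha(g)\beta(h)$, which gives (i).
The left side of (ii) is the constant $\beta(h)(1-\alpha(g))-\beta(g)(1-\alpha(h))=\det(\vec h,\vec g)$.
\end{proof}

A \emph{word} is a list $U=(g_1,\dots,g_k)$ of letters.
Its \emph{composite} is $g_1\circ\dots\circ g_k$, so the first letter is outermost.
The symbols $\alpha(U)$, $\beta(U)$, $\vec U$ and $\theta(U)$ refer to the composite.
The empty word has slope $1$, intercept $0$ and no angle.

The following linear functional tests on which side of a given ray a vector lies.

\begin{lemma}\label{lem:delta}
Let $\psi\in(0,\pi/2)$ and $\lambda=\cot\psi$, and put $\delta(U)=\beta(U)-\lambda(1-\alpha(U))$ for every word $U$.
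\begin{description}
\item[{\rm (i)}] If $U$ is nonempty, then $\delta(U)$ has the same sign as $\psi-\theta(U)$.
\item[{\rm (ii)}] For a concatenation of words, $\delta(B_1\cdots B_m)=\sum_{j=1}^m\alpha(B_1\cdots B_{j-1})\,\delta(B_j)$.
\end{description}
\end{lemma}
\begin{proof}
The number $\delta(U)$ is the inner product of $(1,-\lambda)$ with $\vec U$.
It therefore equals $|\vec U|\sin(\psi-\theta(U))/\sin\psi$, which gives (i).
Part (ii) follows from Lemma~\ref{lem:vec} (i) by linearity.
\end{proof}

Now let $\Sy$ be a system and $w=(v_1,\dots,v_k)$ a sequence.
The \emph{word of $w$} is $(g_1,\dots,g_k)$, where
\[
g_i(x)=a_ix+\varphi_{v_i}(1,a_i),\qquad a_i=F(P_i)/F(P_{i-1}).
\]
We write $V(w)=P_k$, and we apply $\theta$ and $\delta$ to a sequence through its word.

For $A\subseteq V$, the \emph{contraction} $\Sy/A$ has ground set $V\setminus A$, the same step costs, and sizes $F(A\cup X)/F(A)$.
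The \emph{dual} $\Sy^*$ has ground set $V$, step costs $\varphi^*_v(s,t)=\varphi_v(t,s)$, and sizes $F^*(X)=F(V\setminus X)/F(V)$.
Restrictions, contractions and duals inherit \eqref{eq:sub} and (C1)--(C3), so they are again systems.

\begin{lemma}\label{lem:basic}
Every system has the following properties.
\begin{description}
\item[{\rm (i)}] The word of a sequence $w$ has slope $F(V(w))$ and intercept $C(w)$.
\item[{\rm (ii)}] Let $A=V(w)$, and let $y$ be a sequence in $V\setminus A$.
The word of $wy$ is the word of $w$ followed by the word of $y$ in $\Sy/A$.
Hence $C(wy)=C(w)+F(A)\,C_{\Sy/A}(y)$.
\item[{\rm (iii)}] If $(V_1,V_2)$ is independent, then the word of $w$ is the shuffle of the words of $w|_{V_1}$ and $w|_{V_2}$ that has the same pattern as $w$.
\item[{\rm (iv)}] The reversal of an ordering $\sigma$ has cost $C(\sigma)/F(V)$ in $\Sy^*$.
\end{description}
\end{lemma}
\begin{proof}
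The first $i$ letters have slope $F(P_i)$.
So the intercept of the word is $\sum_iF(P_{i-1})\varphi_{v_i}(1,a_i)$, which equals $C(w)$ by (C1).
This proves (i).
A letter is determined by its element $v_i$ and the ratio $a_i$, and the ratios agree in (ii) and in (iii).
For (iv), the reversal passes through the sets $V\setminus P_i$, and by (C1) the step of $v_i$ costs $\varphi_{v_i}(F(P_{i-1}),F(P_i))/F(V)$.
\end{proof}

\section{Shuffles of Linear Functions}\label{sec:shuffle}

In this section $U$ and $Y$ are fixed words.
All their shuffles have the same slope, and we call a shuffle \emph{minimum} if its intercept is smallest.
A \emph{run} of a shuffle is a maximal interval of letters that come from the same one of the two words.
The interval exchanges of \cite{KMS} show that the runs of a minimum shuffle turn clockwise.

\begin{lemma}\label{lem:runs}
If $B_1,\dots,B_m$ are the runs of a minimum shuffle, in order, then $\theta(B_1)\ge\dots\ge\theta(B_m)$.
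\end{lemma}
\begin{proof}
Exchanging $B_j$ and $B_{j+1}$ gives another shuffle.
By Lemma~\ref{lem:vec} (ii), the intercept changes by a positive multiple of $\sin(\theta(B_j)-\theta(B_{j+1}))$.
This change is nonnegative, and the difference of the angles lies in $(-\pi,\pi)$.
\end{proof}

To compute a minimum shuffle, we cut each word into blocks.
Let $U=(g_1,\dots,g_k)$, and let $z_i$ be the vector of $(g_1,\dots,g_i)$, with $z_0=0$.
By Lemma~\ref{lem:vec} (i), $z_j-z_i$ is a positive multiple of the vector of $(g_{i+1},\dots,g_j)$ whenever $i<j$.
In particular, the first coordinates of $z_0,\dots,z_k$ are strictly increasing.
The \emph{blocks} of $U$ are the pieces obtained by cutting $U$ at the vertices of the upper convex hull of these points.

Every point lies on or below the line through any edge of this hull.
Thus the angles of the blocks decrease, and the following hold.
\begin{description}
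\item[{\rm (B1)}] No nonempty prefix of $U$ has a larger angle than the first block.
\item[{\rm (B2)}] No nonempty suffix of a block has a smaller angle than that block.
\end{description}
Deleting the first block translates and scales the remaining points, so the other blocks stay the same.

\begin{lemma}\label{lem:merge}
Listing the blocks of $U$ and $Y$ together by nonincreasing angle gives a minimum shuffle.
It can be computed with $O(|U|+|Y|)$ operations.
\end{lemma}
\begin{proof}
We use induction on the number of blocks; the claim is trivial if a word is empty.
Let $B$ be the first block of the list, say $U=BU'$.
It suffices to find a minimum shuffle that begins with $B$, since the induction hypothesis then applies to $U'$ and $Y$.
In any minimum shuffle, the shortest prefix containing all of $B$ is a shuffle of $B$ and a prefix $Y'$ of $Y$.
So it suffices to show that $BY'$ is a minimum shuffle of $B$ and $Y'$.

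Let $Z$ be a minimum shuffle of $B$ and $Y'$ with the fewest runs, and suppose that $Z\ne BY'$.
Then the first run $R$ from $Y'$ precedes the last run $R'$ from $B$.
By (B1), the choice of $B$, and (B2), we have $\theta(R)\le\theta(B)\le\theta(R')$.
By Lemma~\ref{lem:runs}, all runs from $R$ to $R'$ therefore have the same angle.
Exchanging $R$ with the next run preserves the composite, by Lemma~\ref{lem:vec} (ii).
If $Z$ had at least three runs, the exchange would reduce their number.
Hence $Z=Y'B$, and the exchange shows that $BY'$ is minimum as well.

The points $z_i$ are already sorted, so a Graham scan finds each hull in linear time.
Two angles are compared by the sign of a determinant, and the two lists of blocks are merged in linear time.
\end{proof}

\begin{example}
Let $U=(\tfrac12x+\tfrac12,\ 4x+4)$ and $Y=(2x+2)$.
Each letter is a block, and the vectors are $(\tfrac12,\tfrac12)$, $(4,-3)$ and $(2,-1)$.
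The clockwise order puts $Y$ between the two letters of $U$ and has intercept $11/2$.
The concatenations $UY$ and $YU$ have intercepts $13/2$ and $7$.
\end{example}

\section{Orderings of Log-Submodular Systems}\label{sec:systems}

We first show how an optimal ordering begins when some set has size below one.
Theorem~\ref{thm:char} then follows by induction and duality.

\subsection{Steepest sequences}

Call a system \emph{shrinking} if $F(X)<1$ for some $X$.
Throughout this subsection $\Sy$ is shrinking.
Let $\psi$ be the largest angle of a nonempty sequence, so that $\psi\in(0,\pi/2)$, and define $\lambda>0$ and $\delta$ as in Lemma~\ref{lem:delta}.
Then
\begin{equation}\label{eq:nonneg}
\delta(w)=C(w)+\lambda F(V(w))-\lambda\ \ge\ 0\qquad\text{for every sequence }w .
\end{equation}
A nonempty sequence $w$ is \emph{steepest} if $\theta(w)=\psi$, or equivalently if $\delta(w)=0$.

\begin{lemma}\label{lem:steep}
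Let $w$ be steepest, and let $A=V(w)$.
\begin{description}
\item[{\rm (i)}] $F(X)\ge F(A)$ for every $X\subseteq A$.
\item[{\rm (ii)}] If $Y$ is the word in $\Sy/A$ of a sequence $y$, then $\delta(wy)=F(A)\,\delta(Y)$. In particular, $\delta(Y)\ge0$.
\end{description}
\end{lemma}
\begin{proof}
For (i) we use an uncrossing argument familiar from width problems (see, e.g., \cite{Tamaki}).
Let $X$ minimize $F$ among the subsets of $A$.
For every $P\subseteq A$, inequality \eqref{eq:sub} gives
\[
F(P\cap X)\le F(P)\,\frac{F(X)}{F(P\cup X)}\le F(P).
\]
By (C2), each step of $w|_X$ thus costs at most as much as the step of the same element in $w$.
Hence $C(w|_X)\le C(w)$.
If $F(X)<F(A)$, then $\delta(w|_X)<\delta(w)=0$, contrary to \eqref{eq:nonneg}.

For (ii), Lemmas~\ref{lem:basic} (ii) and~\ref{lem:delta} (ii) give $\delta(wy)=\delta(w)+F(A)\delta(Y)$.
Here $\delta(w)=0$, and $\delta(wy)\ge0$ by \eqref{eq:nonneg}.
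\end{proof}

The next lemma is the core of the paper.
Log-submodularity bounds an arbitrary ordering from below by a shuffle of two fixed words, to which Lemma~\ref{lem:runs} applies.

\begin{lemma}\label{lem:exchange}
Let $w$ be steepest, and let $A=V(w)$.
For any ordering $\sigma$, the sequence $y=\sigma|_{V\setminus A}$ satisfies $C(wy)\le C(\sigma)$.
If equality holds, then some prefix of $\sigma$ is steepest.
\end{lemma}
\begin{proof}
Write $\sigma=(v_1,\dots,v_n)$, with prefix sets $P_i$.
Let $U$ be the word of $\sigma|_A$ in $\Sy$, and let $Y$ be the word of $y$ in $\Sy/A$.
Let $Z$ be the shuffle of $U$ and $Y$ with the same pattern as $\sigma$.
The first $i$ letters of $Z$ have slope
\begin{equation}\label{eq:decouple}
\widetilde F_i=F(P_i\cap A)\,\frac{F(P_i\cup A)}{F(A)}\ \le\ F(P_i),
\end{equation}
where the inequality is \eqref{eq:sub} and is an equality for $i=0$ and $i=n$.
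By (C1) and (C2),
\begin{equation}\label{eq:betaZ}
\beta(Z)=\sum_{i=1}^n\varphi_{v_i}(\widetilde F_{i-1},\widetilde F_i)\ \le\ C(\sigma).
\end{equation}

Let $Z'$ be any minimum shuffle of $U$ and $Y$, with runs $B_1,\dots,B_m$.
The run $B_1$ is a prefix of $U$ or of $Y$.
So $\delta(B_1)\ge0$, by \eqref{eq:nonneg} or by Lemma~\ref{lem:steep} (ii).
Lemmas~\ref{lem:delta} (i) and~\ref{lem:runs} now give
\begin{equation}\label{eq:clock}
\psi\ge\theta(B_1)\ge\dots\ge\theta(B_m),\qquad\text{and hence}\qquad\delta(B_j)\ge0\ \text{ for all }j .
\end{equation}
Let $J$ be the set of indices of the runs that come from $Y$.
For $j\in J$, let $Y_j$ be the part of $Y$ that precedes $B_j$.
The part of $U$ that precedes $B_j$ has slope $F(X)$ for some $X\subseteq A$.
Therefore $\alpha(B_1\cdots B_{j-1})\ge F(A)\,\alpha(Y_j)$ by Lemma~\ref{lem:steep} (i).
Applying Lemma~\ref{lem:delta} (ii) to $Z'$ and to $Y$, and using \eqref{eq:clock}, we obtain
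\begin{equation}\label{eq:sum}
\delta(Z')=\sum_{j=1}^m\alpha(B_1\cdots B_{j-1})\,\delta(B_j)
\ \ge\ F(A)\sum_{j\in J}\alpha(Y_j)\,\delta(B_j)=F(A)\,\delta(Y)=\delta(wy).
\end{equation}
The words $Z$ and $Z'$ and the word of $wy$ all have slope $F(V)$.
So \eqref{eq:betaZ} and \eqref{eq:sum} yield
\[
C(\sigma)\ \ge\ \beta(Z)\ \ge\ \beta(Z')\ \ge\ C(wy).
\]

Suppose now that $C(\sigma)=C(wy)$.
Then \eqref{eq:betaZ} is an equality, and (C2) and (C3) force $\widetilde F_i=F(P_i)$ for all $i$.
Thus $Z$ is the word of $\sigma$.
Moreover, $Z$ is a minimum shuffle, so we may take $Z'=Z$.
Equality in \eqref{eq:sum} forces $\delta(B_j)=0$, that is, $\theta(B_j)=\psi$, for every $j\notin J$.
Such an index exists because $A\ne\emptyset$.
By \eqref{eq:clock} we get $\theta(B_1)=\psi$, and $B_1$ is the word of a prefix of $\sigma$.
\end{proof}

\begin{lemma}\label{lem:start}
In a shrinking system the following hold.
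\begin{description}
\item[{\rm (i)}] If $w$ is steepest and $y$ is optimal for $\Sy/V(w)$, then $wy$ is optimal.
\item[{\rm (ii)}] Every optimal ordering has a steepest prefix.
\end{description}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:exchange} to an optimal ordering $\sigma$ and a steepest sequence $w$.
Equality must hold, which proves (ii).
It also shows that some optimal ordering begins with $w$, so (i) follows from Lemma~\ref{lem:basic} (ii).
\end{proof}

\begin{lemma}\label{lem:onepart}
Let $(V_1,V_2)$ be independent.
Every steepest sequence has a steepest prefix that is contained in $V_1$ or in $V_2$.
\end{lemma}
\begin{proof}
Let $w$ be steepest.
By \eqref{eq:nonneg}, no sequence on the set $V(w)$ is cheaper than $w$.
By Lemma~\ref{lem:basic} (iii), the word of $w$ is therefore a minimum shuffle of the words of $w|_{V_1}$ and $w|_{V_2}$.
Its first run is the word of a prefix of $w$ that lies in one part.
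If this run had angle less than $\psi$, then so would every run, by Lemma~\ref{lem:runs}.
Lemma~\ref{lem:delta} would then give $\delta(w)>0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:char}}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Write $\Sy_i=\Sy|V_i$.
The theorem follows from two claims, which we prove for all systems by induction on $|V|$.
\begin{description}
\item[{\rm (a)}] If $\sigma_1$ and $\sigma_2$ are optimal for $\Sy_1$ and $\Sy_2$, then some shuffle of them is optimal for $\Sy$.
\item[{\rm (b)}] If $\sigma$ is optimal for $\Sy$, then $\sigma|_{V_i}$ is optimal for $\Sy_i$, for $i=1,2$.
\end{description}
Both claims are trivial for $V=\emptyset$.

\smallskip
\textbf{Case 1.} The system $\Sy$ is shrinking.
We use two observations, and their counterparts for $V_2$.
First, if $V_1$ contains a steepest sequence of $\Sy$, then $\Sy_1$ is shrinking with the same largest angle.
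Its steepest sequences are then exactly those of $\Sy$ that lie in $V_1$.
Second, for $A\subseteq V_1$, the partition $(V_1\setminus A,V_2)$ is independent in $\Sy/A$, and the two restrictions are $\Sy_1/A$ and $\Sy_2$.

To prove (a), we may assume by Lemma~\ref{lem:onepart} that $V_1$ contains a steepest sequence.
By Lemma~\ref{lem:start} (ii) for $\Sy_1$, we can write $\sigma_1=w\sigma_1'$ with $w$ steepest.
Put $A=V(w)$.
By Lemma~\ref{lem:basic} (ii), $\sigma_1'$ is optimal for $\Sy_1/A$.
By induction, some shuffle $y$ of $\sigma_1'$ and $\sigma_2$ is optimal for $\Sy/A$.
Then $wy$ is a shuffle of $\sigma_1$ and $\sigma_2$, and it is optimal by Lemma~\ref{lem:start} (i).

To prove (b), use Lemmas~\ref{lem:start} (ii) and~\ref{lem:onepart} to write $\sigma=wy$, where $w$ is steepest and $A=V(w)$ lies in one part, say $V_1$.
By Lemma~\ref{lem:basic} (ii), $y$ is optimal for $\Sy/A$.
By induction, $y|_{V_1}$ is optimal for $\Sy_1/A$, and $y|_{V_2}=\sigma|_{V_2}$ is optimal for $\Sy_2$.
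Lemma~\ref{lem:start} (i) for $\Sy_1$ shows that $\sigma|_{V_1}=w\,(y|_{V_1})$ is optimal.

\smallskip
\textbf{Case 2.} The dual $\Sy^*$ is shrinking.
The partition $(V_1,V_2)$ is independent in $\Sy^*$, and $\Sy^*|V_i=(\Sy_i)^*$.
Case 1 proves (a) and (b) for $\Sy^*$.
By Lemma~\ref{lem:basic} (iv), reversing all orderings gives (a) and (b) for $\Sy$.

\smallskip
\textbf{Case 3.} Neither $\Sy$ nor $\Sy^*$ is shrinking.
Then $F(X)\ge\max\{1,F(V)\}$ for all $X$.
Taking $X=\emptyset$ gives $F(V_1)F(V_2)=F(V)\le1$, so $F(V_1)=F(V_2)=1$.
Let $\tau$ be any ordering.
By independence and (C1), the step of an element of $V_1$ in $\tau$ costs $F(X)\ge1$ times its step in $\tau|_{V_1}$, where $X$ is the set of earlier elements of $V_2$.
The same holds with the parts exchanged.
Hence
\[
C(\tau)\ge C(\tau|_{V_1})+C(\tau|_{V_2}),
\]
with equality if $\tau$ is the concatenation of its two restrictions.
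Both (a) and (b) follow.
\end{proof}

The results of Section~\ref{sec:shuffle} do not use log-submodularity, and they alone do not imply the theorem.

\begin{example}
Let $\varphi_v(s,t)=t$, and define $F$ by \eqref{eq:size}, but allow selectivities above one.
On $V_1=\{a,b,c\}$ take $r_a=1/2$, $r_b=r_c=1$ and $\rho_{ab}=\rho_{ac}=8$.
On $V_2=\{d,e\}$ take $r_d=r_e=100$ and $\rho_{de}=10^{-4}$.
The optimal orderings of $V_1$ are $(b,c,a)$ and $(c,b,a)$, of cost $34$.
Every shuffle of one of them with an ordering of $V_2$ has a prefix of size at least $100$.
However, $(a,d,e,b,c)$ costs only $87$.
\end{example}

\section{Join Orderings with Cross Products}\label{sec:join}

A query with step costs is a system $\Sy$.
Indeed, each $r_v$ occurs equally often on the two sides of \eqref{eq:sub}, and each $\rho_e\le1$ occurs at least as often on the right as on the left.
By (C1), a plan $(p,v_2,\dots,v_n)$ costs
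\begin{equation}\label{eq:plan}
r_p\cdot C_{\Sy/\{p\}}(v_2,\dots,v_n).
\end{equation}
So it suffices to find an optimal ordering of $\Sy/\{p\}$ for each first relation $p$.

\subsection{Proof of Theorem \ref{thm:alg}}

For $S\subseteq V$ and $p\notin S$, let $\Sy_{p,S}=(\Sy/\{p\})|S$.
In this system a set $X\subseteq S$ has size
\begin{equation}\label{eq:pS}
F(X)\prod_{v\in X,\ pv\in E}\rho_{pv}.
\end{equation}
Hence a partition of $S$ is independent whenever no edge joins its two parts.

For each nonempty connected set $S$ and each $p\notin S$, Algorithm~\ref{alg} stores an ordering $T(p,S)$ of $\Sy_{p,S}$ together with its word.
For an arbitrary set $S$ with $p\notin S$, the subroutine $\Merge(p,S)$ takes the entries $T(p,K)$ for the components $K$ of $G[S]$ and shuffles them one after another by Lemma~\ref{lem:merge}.
It returns the empty sequence if $S=\emptyset$.

\begin{algorithm}[htb]
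\caption{Optimal left-deep plan with cross products}\label{alg}
\begin{algorithmic}[1]
\FORALL{nonempty connected sets $S\subseteq V$, in order of increasing size}
\FORALL{$p\in V\setminus S$}
\FORALL{$v\in S$}
\STATE $w_v\leftarrow$ the sequence $\Merge(p,S\setminus\{v\})$ followed by $v$
\ENDFOR
\STATE $T(p,S)\leftarrow$ any $w_v$ of minimum cost in $\Sy_{p,S}$
\ENDFOR
\ENDFOR
\RETURN the cheapest of the plans $\bigl(p,\ \Merge(p,V\setminus\{p\})\bigr)$, $p\in V$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
Every entry $T(p,S)$ and every output $\Merge(p,S)$ is an optimal ordering of $\Sy_{p,S}$.
\end{lemma}
\begin{proof}
Suppose that the entries for the components of $G[S]$ are optimal.
Each step of $\Merge(p,S)$ takes optimal orderings of two sets that no edge joins.
By Lemmas~\ref{lem:basic} (iii) and~\ref{lem:merge}, it returns a cheapest shuffle of them, together with its word.
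By Theorem~\ref{thm:char}, this shuffle is optimal for the union.
Thus $\Merge(p,S)$ is optimal.

For the entries, we use induction on $|S|$.
An ordering of $S$ that ends with $v$ costs as much as its first $|S|-1$ steps, plus a term that depends only on $p$, $S$ and $v$.
By induction and the first paragraph, $w_v$ is therefore a cheapest ordering that ends with $v$.
Hence $T(p,S)$ is optimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Algorithm~\ref{alg} is correct by Lemma~\ref{lem:correct} and \eqref{eq:plan}.

We first bound the work for one entry $T(p,S)$, given the components of the graphs $G[S\setminus\{v\}]$.
A call of $\Merge$ with $c$ components takes $O(cn)$ operations.
The number of components of $G[S\setminus\{v\}]$ is at most the degree of $v$ in a fixed spanning tree of $G[S]$.
These degrees sum to less than $2n$, so all calls together take $O(n^2)$ operations.
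Appending the letter of $v$ and evaluating $w_v$ takes $O(n)$ operations for each $v$.
One entry thus takes $O(n^2)$ operations.
The last line of the algorithm takes $O(n^3)$ operations.

For (ii), keep the connected sets in a trie, with $O(n)$ operations per access.
They are generated by adding one neighbor at a time, with $O(n^2)$ operations per set.
For each $S$, the components of all graphs $G[S\setminus\{v\}]$ are found with $O(n^3)$ operations, and there are at most $n$ entries.
The total is $O(n^3N)$.

For (i), there are at most $n^2$ connected sets.
Each proper one is a path, which we store by its ends, so the components after deleting a vertex are found in constant time.
By \eqref{eq:pS}, the system $\Sy_{p,S}$ is the same for all $p$ that have no neighbor in $S$, and these $p$ can share one entry.
At most two vertices outside $S$ have a neighbor in $S$.
So at most three entries are computed for each $S$, and the total is $O(n^4)$.

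Finally, for $\Cout$, the slope of any interval of a stored word is a product of input numbers, each used at most once.
Its intercept is a sum of at most $n$ such products.
All numbers therefore have polynomial length.
\end{proof}

\begin{example}
Theorem~\ref{thm:alg} also applies to tensor networks.
Let the vertices be tensors, let $r_v$ be the number of entries of $v$, and put $\rho_e=d_e^{-2}$ for a bond $e$ of dimension $d_e$.
Then $F(X)$ is the number of entries of the contraction of $X$.
Absorbing $v$ into $X$ along bonds whose dimensions have product $D$ takes $F(X)r_v/D$ multiplications, and $F(X\cup\{v\})=F(X)r_v/D^2$.
This is the step cost $\varphi_v(s,t)=\sqrt{r_vst}$.
So an optimal linear contraction order of a tensor train or a tensor ring, with outer products allowed, can be found with $O(n^4)$ operations.
Stoian, Milbradt and Mendl \cite{SMM} solved the version without outer products for tree networks.
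\end{example}

\subsection{Proof of Corollary \ref{cor:dich}}

\begin{proof}[Proof of Corollary \ref{cor:dich}]
If $\mathcal{G}$ contains all stars, the problem is NP-hard by \cite{CM}.
Otherwise $K_{1,\ell}\notin\mathcal{G}$ for some $\ell\ge1$.
Let $G\in\mathcal{G}$, let $S$ be a connected set, and let $\Gamma$ be the set of its neighbors outside $S$.
Contracting $S$ shows that $K_{1,|\Gamma|}$ is a minor of $G$, so $|\Gamma|<\ell$.
The set $S$ is a component of $G-\Gamma$, and is therefore determined by $\Gamma$ and any one of its own vertices.
Hence $N\le n(n+1)^{\ell-1}$, and Theorem~\ref{thm:alg} (ii) gives a polynomial-time algorithm.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hard}}

We reduce from \textsc{Product Partition}: given positive integers $a_1,\dots,a_m$, decide whether some $I\subseteq\{1,\dots,m\}$ satisfies $\prod_{i\in I}a_i=\prod_{i\notin I}a_i$.
This problem is NP-complete \cite{NBCK}.
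Our sizes will be products of edge weights over cuts, so the construction is a multiplicative relative of weighted cutwidth on trees, whose hardness is due to Monien and Sudborough \cite{MoSu}.

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Let $Q=\prod_ia_i$.
We may assume that $m\ge2$ and that $Q=q^2$ for an integer $q\ge3$, since the other instances are easy to decide.
Put
\[
n=3m+2,\qquad M=2n(2q+1)Q,\qquad H=2nQM,
\]
so that $M^2=(2q+1)H$.
The tree consists of a \emph{spine} $x_0,x_1,\dots,x_{m+1}$ and a path $x_i,y_i,z_i$ for each $i=1,\dots,m$.
Its maximum degree is three.
Give the edges the weights
\[
d_e=\begin{cases}
H&\text{if $e$ is $x_0x_1$ or $x_mx_{m+1}$},\\
a_i&\text{if $e=x_iy_i$},\\
M&\text{otherwise}.
\end{cases}
\]
We call all edges other than the $x_iy_i$ \emph{heavy}.
Set $r_v=\prod_{e\ni v}d_e$ and $\rho_e=d_e^{-2}$.
Then $F(X)$ is the product of the weights of the edges \emph{cut} by $X$, that is, those with exactly one end in $X$.
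In particular, it is an integer.
All numbers have polynomial length.
We claim that a product partition exists if and only if some plan has $\Cout<M^2$.

Suppose that $I$ is a product partition.
List the pairs $y_i,z_i$ with $i\in I$, then $x_0,\dots,x_{m+1}$, and then the remaining pairs.
Every prefix cuts at most one heavy edge.
The prefixes ending with $x_0$ and with $x_m$ both have size $qH$, and every other prefix has size at most $MQ$.
The cost is at most $2qH+nMQ<(2q+1)H=M^2$.

Conversely, consider a plan of cost less than $M^2$.
No prefix of length at least two cuts two heavy edges.
In particular, the first two vertices are not both among $x_1,\dots,x_m$.
Exchanging the first two vertices does not change the cost, so we may assume that the first one is not among $x_1,\dots,x_m$.
It is then incident with only one heavy edge.
Hence no prefix at all cuts two heavy edges.

It follows that the spine vertices appear in their order along the spine, and by symmetry we may assume that $x_0$ appears first.
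Every prefix that contains $x_0$ but not $x_{m+1}$ cuts a spine edge, and so cuts no edge $y_iz_i$.
Consecutive prefixes differ in one vertex.
Thus all these prefixes contain the same pairs $\{y_i,z_i\}$, say those with $i\in I$.
Put $\xi=\prod_{i\in I}a_i$.
The prefix ending with $x_0$ has size $\xi H$, and the prefix ending with $x_m$ has size $(Q/\xi)H$.

If $I=\emptyset$, the latter prefix alone costs $q^2H\ge(2q+1)H$, which is impossible.
So both prefixes have length at least two, and both are counted in $\Cout$.
This gives $\xi+Q/\xi<2q+1$.
The left side is an integer, so it is at most $2q$.
Since $\xi\cdot(Q/\xi)=q^2$, the inequality of arithmetic and geometric means forces $\xi=q$.
Hence $I$ is a product partition.
\end{proof}

\end{document}
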